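\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\qn}{qn}
\DeclareMathOperator{\sqn}{sqn}
\newcommand{\PP}{\mathcal{P}}

\title{SHARP SEPARATIONS OF STACK-NUMBER\\ FROM QUEUE-NUMBER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct graphs with maximum degree 6, strict queue-number 3 and unbounded stack-number. Both constants are best possible, and the first settles a question of Eppstein, Hickingbotham, Merker, Norin, Seweryn and Wood (2022). We also construct $n$-vertex graphs with bounded queue-number and stack-number $\Omega(n^{1/3})$. This improves the previous bound $\Omega(n^{1/9})$ and is optimal among 4-colourable graphs.
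\end{abstract}

\section{Introduction}

Can every graph that is processed with a few queues also be processed with a few stacks? This question goes back to Heath, Leighton and Rosenberg~\cite{HLR}. Dujmovi\'c, Eppstein, Hickingbotham, Morin and Wood~\cite{DEHMW} answered it negatively, with graphs of queue-number at most 4 and arbitrarily large stack-number; see~\cite{HS} for a shorter proof. Their theorem leads to two further questions:
\begin{itemize}
\item How simple can the graphs separating the two parameters be?
\item How large can the gap between the two parameters be?
\end{itemize}

Here are the definitions. Fix a total order $\prec$ on the vertices of a graph $G$. Edges $vw$ and $xy$ \emph{cross} if $v\prec x\prec w\prec y$, and \emph{nest} if $v\prec x\prec y\prec w$. A \emph{stack} is a set of edges no two of which cross, and a \emph{queue} is a set of edges no two of which nest. An \emph{$s$-stack layout} $(\prec,\varphi)$ consists of a vertex order and a map $\varphi:E(G)\to[s]:=\{1,\dots,s\}$ whose colour classes are stacks. A \emph{$q$-queue layout} is defined likewise. The least possible $s$ and $q$ are the \emph{stack-number} $\sn(G)$ and the \emph{queue-number} $\qn(G)$.

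Following Wood~\cite{Wood}, a queue is \emph{strict} if no two of its edges share a left endpoint or share a right endpoint. Requiring every queue to be strict gives the \emph{strict queue-number} $\sqn(G)$. Thus $\qn(G)\le\sqn(G)$, and $G$ has maximum degree at most $2\sqn(G)$. Throughout, `increasing' means strictly increasing.

\subsection*{How Simple can the Graphs Be?}

The graphs of~\cite{DEHMW} have unbounded degree. Leung~\cite{Leung} lowered the number of queues from 4 to 3, again with unbounded degree. Eppstein, Hickingbotham, Merker, Norin, Seweryn and Wood~\cite{EHMNSW} found the first examples of bounded degree. They asked for the least $\Delta_0$ such that some family of graphs with maximum degree $\Delta_0$ has bounded queue-number and unbounded stack-number, and proved that $\Delta_0\in\{6,7\}$. Our first result strengthens the theorems of~\cite{DEHMW} and~\cite{Leung} and determines $\Delta_0$.

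\begin{thm}\label{family}
For every $s\in\mathbb{N}$ there is a $3$-colourable graph $G$ with maximum degree at most $6$ such that $\qn(G)\le\sqn(G)\le3$ and $\sn(G)>s$. Moreover, $G$ has $2^{O(s^{16})}$ vertices.
\end{thm}

Hence $\Delta_0=6$. The bound $\sqn(G)\le3$ is also optimal: graphs with strict queue-number at most 2 have maximum degree at most $4<\Delta_0$, and so have bounded stack-number. We do not settle the case of two non-strict queues.

\subsection*{Triple Systems}

The earlier examples are graph products or three-dimensional tilings. Ours look locally like trees of triangles. A \emph{triple system} $(V,T)$ is a finite non-empty set $V$ with a set $T$ of 3-element subsets of $V$. Its \emph{shadow} is the graph on $V$ in which two vertices are adjacent when some triple contains both. Its \emph{incidence graph} is the bipartite graph on $V\cup T$ that joins each triple to its three elements.

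\begin{thm}\label{Main}
Let $s\in\mathbb{N}$ and $m:=60s^4$. Let $(V,T)$ be a triple system such that every vertex lies in at most three triples, $|T|\ge(1-\frac1{8s})|V|$, and the incidence graph has girth greater than $2m(m+1)$. Then the shadow of $(V,T)$ has stack-number greater than $s$.
\end{thm}

The proof is a counting argument and needs neither Ramsey theory nor topology. It has a precedent in the work of Alon, Ding, Oporowski and Vertigan~\cite{ADOV}, who used large girth and a similarly tight count to show that 2-colourings of 6-regular graphs may be forced to have large monochromatic components.

Our queue layouts come from the following fact.

\begin{obs}\label{increasing}
If $f$ is an increasing partial map from an ordered vertex set to itself, then any set of edges of the form $xf(x)$ is a strict queue.
\end{obs}

Indeed, $\min\{x,f(x)\}$ and $\max\{x,f(x)\}$ are both increasing in $x$. Call $(V,T)$ \emph{monotone} if $V$ and $T$ can be ordered so that there are increasing maps $f_1,f_2,f_3:T\to V$ with $t=\{f_1(t),f_2(t),f_3(t)\}$ for all $t\in T$. Every vertex then lies in at most three triples. By Observation~\ref{increasing}, the maps $f_j\circ f_i^{-1}$ with $i<j$ give a strict 3-queue layout of the shadow.

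\begin{lem}\label{exists}
For all integers $g,p\ge2$ there is a monotone triple system $(V,T)$ whose shadow is $3$-colourable, whose incidence graph has girth at least $2g$, and which satisfies
\[|T|\ge(1-g/p)|V|\qquad\text{and}\qquad|V|\le p^g2^{g^2}.\]
\end{lem}

Theorem~\ref{family} follows by applying Theorem~\ref{Main} to the system given by Lemma~\ref{exists} with $g:=m(m+1)+1=O(s^8)$ and $p:=8sg$.

\subsection*{How Large can the Gap Be?}

Malitz~\cite{Malitz} proved that $\sn(G)=O(\sqrt{|E(G)|})$. So $n$-vertex graphs of bounded queue-number have stack-number $O(n^{1/2})$. To our knowledge, the best previous lower bound is $\Omega(n^{1/9})$, due to Eppstein et al.~\cite{EHMNSW}. We raise the exponent to $1/3$.

\begin{thm}\label{lower}
There is a constant $q$ such that, for infinitely many $n$, some $3$-colourable $n$-vertex graph $G$ satisfies $\sqn(G)\le q$ and $\sn(G)\ge\frac15n^{1/3}$.
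\end{thm}

The case $h=4$ of the next theorem shows that this is tight for 4-colourable graphs.

\begin{thm}\label{upper}
Fix $q\in\mathbb{N}$ and a power of two $h\ge4$. Every $h$-colourable $n$-vertex graph $G$ with $\qn(G)\le q$ satisfies $\sn(G)=O\big(n^{(h-2)/(2h-2)}\big)$.
\end{thm}

Graphs of queue-number at most $q$ are $4q$-colourable, since each $k$-vertex subgraph has fewer than $2qk$ edges. Taking $h<8q$, they all have stack-number $O(n^{1/2-1/(16q)})$.

The constant $q$ in Theorem~\ref{lower} is large, but three queues already allow a polynomial gap. Let $D_k$ be the graph on $\{0,\dots,k-1\}^3$ in which two points are adjacent if their difference is, up to sign, one of $e_1,e_2,e_3,e_1+e_2,e_1+e_3,e_2+e_3$. This graph has $n=k^3$ vertices and maximum degree at most 12. Eppstein et al.~\cite{EHMNSW} proved that $\sn(D_k)=\Omega(n^{1/9})$ and $\qn(D_k)\le4$.

\begin{prop}
$\qn(D_k)\le3$.
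\end{prop}

\begin{proof}
Place $(x,y,z)$ at the integer $z+k(x-z)+k^2(y-z)$. Reading this number modulo $k$ recovers $z$, and then $x+ky$, so the positions are distinct. Every edge has its length in one of the sets $\{k-1,k\}$, $\{k^2-1,k^2\}$ and $\{k^2+k-1,k^2+k\}$. The lengths of two nested edges differ by at least 2, so each set yields a queue.
\end{proof}

\subsection*{Subdivisions}

Blankenship and Oporowski conjectured that subdividing each edge a bounded number of times cannot reduce an unbounded stack-number to a bounded one. This was disproved in~\cite{DEHMW} using a result of Dujmovi\'c and Wood~\cite{DW}: subdividing each edge of $G$ exactly $1+2\lceil\log_2\qn(G)\rceil$ times gives a graph with a 3-stack layout. By the same result, Theorem~\ref{family} gives counterexamples of maximum degree 6, and Theorem~\ref{lower} shows that the drop can be from $\frac15n^{1/3}$ to 3.

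\section{Proof of Theorem~\ref{Main}}

An \emph{interval partition} $\PP$ of an ordered graph $G$ is a partition of $V(G)$ into sets of consecutive vertices. The \emph{quotient} $G/\PP$ is the simple graph on $\PP$ in which two parts are adjacent if an edge of $G$ joins them. An edge is \emph{internal} if both its endpoints lie in one part. A triangle is \emph{split} if its vertices lie in three different parts.

We cut a stack layout into intervals of bounded size and count the internal edges in two ways. The first lemma shows that almost every triangle has an internal edge. It is a variant of a lemma of Eppstein et al.~\cite{EHMNSW} on pairwise intersecting triangles.

\begin{lem}\label{split}
Given an $s$-stack layout $(\prec,\varphi)$ and an interval partition with $k$ parts, every set of pairwise vertex-disjoint split triangles has size at most $ks^3$.
\end{lem}

\begin{proof}
Label each split triangle $a\prec b\prec c$ by the part containing $b$ and the triple $(\varphi(ab),\varphi(ac),\varphi(bc))$. There are at most $ks^3$ labels. Suppose that disjoint split triangles $a\prec b\prec c$ and $a'\prec b'\prec c'$ have the same label, where $a\prec a'$. Both $a$ and $a'$ precede the part containing $b$ and $b'$, and both $c$ and $c'$ follow it. Since $ab$ and $a'b'$ do not cross, $b'\prec b$. Since $ac$ and $a'c'$ do not cross, $c'\prec c$. Thus $b'\prec b\prec c'\prec c$. So $bc$ and $b'c'$ cross, although they lie in the same stack.
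\end{proof}

The second lemma limits the number of internal edges when the girth is large. It is in the spirit of Elek's lower bound on the cost of graph sequences of large girth~\cite{Elek}.

\begin{lem}\label{internal}
Let $H$ be an $n$-vertex graph with an $s$-stack layout, and let $\PP$ be an interval partition whose parts have size at most $m$. If $H$ has girth greater than $m(m+1)$ and has $i$ internal edges, then
\[|E(H)|\le n+2s(n-i).\]
\end{lem}

\begin{proof}
For each edge of $H/\PP$, choose an edge of $H$ that represents it and copy its colour. If two edges of the quotient cross then so do their representatives. Hence $H/\PP$ is a union of $s$ stacks. Each stack is outerplanar and thus 2-degenerate, so we may orient $H/\PP$ with all out-degrees at most $2s$.

For each $I\in\PP$ the graph $H[I]$ is a forest. Let $c_I$ be its number of components, and let $c:=\sum_Ic_I=n-i$.

Fix $J\in\PP$. Let $E_J$ be the set of edges of $H$ between $J$ and its in-neighbours. Let $F_J$ consist of $H[J]$, the graphs $H[I]$ for the in-neighbours $I$ of $J$, and the edges in $E_J$. Each component of $F_J-J$ lies in a single part, so has at most $m$ vertices. A cycle of $F_J$ that avoids $J$ therefore has length at most $m$. Any other cycle has at most $m$ vertices in $J$, with at most $m$ vertices between consecutive ones, and so has length at most $m(m+1)$. By the girth assumption, $F_J$ is a forest. Contracting its internal edges leaves a forest with edge set $E_J$, so
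\[|E_J|\le c_J+\sum_{I\to J}c_I.\]
Now sum over $J$. Every non-internal edge lies in exactly one $E_J$, and every $I$ has at most $2s$ out-neighbours. Hence $|E(H)|-i\le c+2sc$. Since $i+c=n$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Let $G$ be the shadow, let $B$ be the incidence graph, and let $n:=|V|$. The graph $B$ has $3|T|\ge n+|T|$ edges, so it contains a cycle. This cycle has length greater than $2m$, so $n>m$.

Suppose that $G$ has an $s$-stack layout. Take an interval partition into $k=\lceil n/m\rceil\le2n/m$ parts of size at most $m$. Each triple meets at most six others, so at least one seventh of the split triples can be chosen pairwise disjoint. By Lemma~\ref{split}, at most $7ks^3\le14s^3n/m$ triples are split.

From each triple select two of its three edges, including an internal edge whenever the triple is not split. Let $H$ be the spanning subgraph of $G$ formed by the selected edges. Since $B$ has no 4-cycle, no two triples share an edge. Thus $|E(H)|=2|T|$, and the number $i$ of internal edges of $H$ satisfies
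\[i\ge|T|-14s^3n/m.\]

Consider a cycle $C$ of length $\ell$ in $H$. Each triple contributes at most two edges to $C$, and if it contributes two then they are consecutive. So $C$ is divided into at least two paths, which come from distinct triples. Replacing each of these paths by the 2-edge path through its triple gives a cycle of length at most $2\ell$ in $B$. Hence $\ell>m(m+1)$.

Lemma~\ref{internal} now applies to $H$ and gives
\[\tfrac74n\le2|T|\le n+2s(n-|T|)+\frac{28s^4n}{m}\le\left(1+\tfrac14+\tfrac7{15}\right)n<\tfrac74n.\]
Therefore $G$ has no $s$-stack layout.
\end{proof}

\section{Proof of Lemma~\ref{exists}}

We use the standard method of raising the girth by voltage lifts. The voltages are integers, which keeps the system monotone, and each lift is truncated to keep it finite.

Fix $p$ and use induction on $g$. For $g=2$, take $V:=[p+2]$ and the $p$ triples $\{x,x+1,x+2\}$ with $x\in[p]$. This system is monotone, and residues modulo 3 colour its shadow. Its incidence graph is bipartite, so has girth at least 4. Also $|T|/|V|=p/(p+2)\ge1-2/p$ and $|V|\le p^22^4$.

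Now let $(V,T)$, with maps $f_1,f_2,f_3$ and incidence graph $B$, satisfy the lemma for $g$. Since $B$ has maximum degree 3, each edge lies in at most $W:=4^g$ cycles of length $2g$. We choose weights $w:E(B)\to\{0,\dots,W\}$ so that the alternating sum of the weights around every such cycle is non-zero. To do so, treat the edges one at a time. When an edge is treated, each cycle of length $2g$ in which it is the last unweighted edge forbids at most one value. So at least one of the $W+1$ values remains.

Let $V':=V\times[pW]$ and $T':=T\times[(p-1)W]$, both ordered lexicographically. Identify $(t,z)\in T'$ with the triple consisting of
\[f'_j(t,z):=\big(f_j(t),\;z+w(tf_j(t))\big),\qquad j=1,2,3,\]
where $tf_j(t)$ denotes the edge of $B$ joining $t$ to $f_j(t)$. Distinct pairs $(t,z)$ give distinct triples, and each $f'_j$ is increasing. So $(V',T')$ is a monotone triple system. Its shadow inherits a 3-colouring through the first coordinate. Furthermore
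\[\frac{|T'|}{|V'|}=\Big(1-\frac1p\Big)\frac{|T|}{|V|}\ge1-\frac{g+1}p
\qquad\text{and}\qquad|V'|=p4^g|V|\le p^{g+1}2^{(g+1)^2}.\]

Let $B'$ be the new incidence graph. Projection onto the first coordinate is a homomorphism $B'\to B$ that is injective on every neighbourhood. A cycle of length $\ell$ in $B'$ therefore projects to a closed non-backtracking walk of length $\ell$ in $B$, and so $\ell\ge2g$. If $\ell=2g$ then this walk is itself a cycle, as otherwise it would contain a shorter one. Along the cycle in $B'$, the second coordinate alternately rises and falls by the weights of the projected edges. It returns to its initial value, contrary to the choice of $w$. Hence $\ell>2g$. Since $B'$ is bipartite, its girth is at least $2(g+1)$. \qed

\section{Proof of Theorem~\ref{lower}}

We combine Lemma~\ref{split} with the monotone expanders of Bourgain and Yehudayoff~\cite{BY}; see also \cite[Theorem~1]{DSW}.

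\begin{thm}[\cite{BY}]\label{expander}
There are constants $d\in\mathbb{N}$ and $\epsilon>0$ such that, for infinitely many $k$, there are increasing partial maps $\psi_1,\dots,\psi_d$ from $[k]$ to $[k]$ satisfying $|\psi_1(A)\cup\dots\cup\psi_d(A)|\ge(1+\epsilon)|A|$ for all $A\subseteq[k]$ with $|A|\le k/2$.
\end{thm}

Take such maps. Let $Y$ be the graph on $[k]$ with the edges $x\psi_i(x)$, ignoring loops. Fix $r\in\mathbb{N}$ with $(1+\epsilon)^r>2$.

\begin{lem}\label{three}
If $A_1,A_2,A_3\subseteq[k]$ each have size at least $k/4$, then there are $x_1\in A_1$, $x_2\in A_2$ and $x_3\in A_3$ at pairwise distance at most $4r$ in $Y$.
\end{lem}

\begin{proof}
By Theorem~\ref{expander} and the choice of $r$, more than $k/2$ vertices lie within distance $r$ of any set of size at least $k/4$. So any two such sets are within distance $2r$ of each other. Hence, for each $j$, fewer than $k/4$ vertices are at distance greater than $2r$ from $A_j$. Some vertex is therefore within distance $2r$ of all three sets.
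\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower}]
Let $G$ have vertex set $[3]\times[k]$, where $(i,x)$ and $(j,y)$ are adjacent if $i\ne j$ and $x,y$ are at distance at most $4r$ in $Y$. Then $G$ has $n=3k$ vertices and is properly coloured by the first coordinate.

For every edge $(i,x)(j,y)$ we have $y=\psi(x)$, where $\psi$ is a composition of $4r$ maps chosen from the identity, the maps $\psi_1,\dots,\psi_d$ and their inverses. Each such $\psi$ is an increasing partial map. Order $V(G)$ lexicographically, and use one queue for each $\psi$ and each pair $i<j$. By Observation~\ref{increasing}, $\sqn(G)\le q:=3(2d+1)^{4r}$.

Consider an $s$-stack layout of $G$, and let $a:=\lfloor k/3\rfloor$. Let $I_1$ be the shortest initial interval that contains $a$ vertices of one colour, say $i_1$. Let $I_2$ be the shortest interval directly after $I_1$ that contains $a$ vertices of one colour $i_2\ne i_1$. Let $I_3$ be the rest of the order. Each of $I_1$ and $I_2$ contains at most $a$ vertices of the third colour $i_3$, so $I_3$ contains at least $k-2a\ge a$ of them. Thus each set $A_j:=\{x:(i_j,x)\in I_j\}$ has size at least $a$.

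While all three sets have size at least $k/4$, Lemma~\ref{three} gives a split triangle with vertices $(i_j,x_j)$ for $j\in[3]$. Remove $x_j$ from $A_j$ and repeat. This produces at least $a-k/4\ge k/12-1$ disjoint split triangles. By Lemma~\ref{split}, $3s^3\ge n/36-1$. Hence $s\ge\frac15n^{1/3}$ for all sufficiently large $n$.
\end{proof}

\section{Proof of Theorem~\ref{upper}}

Eppstein et al.~\cite{EHMNSW} used permutations derived from Hadamard matrices to lay out strong products with a path. We apply their idea to an arbitrary queue layout. For this we need a hierarchy of intervals that the queues respect, which we obtain by greedy merging of the kind familiar from twin-width~\cite{BGKTW}.

Fix a $q$-queue layout of $G$ with vertex order $\prec$. Given an interval partition $\PP$, the \emph{$\PP$-type} of an edge $uv$ with $u\prec v$ is the ordered pair of parts containing $u$ and $v$. Order the parts from left to right. Since no two edges of a queue nest, the types occurring in one queue form a chain in the coordinatewise order. A chain in $[k]\times[k]$ has fewer than $2k$ elements, so $G/\PP$ has fewer than $2q|\PP|$ edges.

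Call $\PP$ \emph{tame} if every part with at least two vertices has degree at most $16q$ in $G/\PP$.

\begin{lem}\label{merge}
For every tame interval partition $\PP$ and every $M\in\mathbb{N}$, there is a tame interval partition $\PP'$ with $|\PP'|\le4|\PP|/M+2$ in which each part is a union of at most $M$ parts of $\PP$.
\end{lem}

\begin{proof}
Among the tame interval partitions whose parts are unions of at most $M$ parts of $\PP$, choose $\PP'$ with the least number $k$ of parts. Merging two consecutive parts does not raise the degree of any other part. So, by minimality, any two consecutive parts either contain more than $M$ parts of $\PP$ in total, or have degrees summing to more than $16q$.

Take $\lfloor k/2\rfloor$ disjoint pairs of consecutive parts. At most $|\PP|/M$ pairs are of the first kind. The degree sum of $G/\PP'$ is less than $4qk$, so at most $k/4$ pairs are of the second kind. Thus $(k-1)/2\le|\PP|/M+k/4$, which gives the claimed bound.
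\end{proof}

\begin{proof}[Proof of Theorem~\ref{upper}]
Let $r:=h-1$ and $m:=\lceil n^{1/r}\rceil$. Let $\PP_r$ be the partition into singletons, which is tame. Applying Lemma~\ref{merge} repeatedly with $M=8m$ gives tame partitions $\PP_{r-1},\dots,\PP_1$ with $|\PP_\ell|\le4m^\ell$. Put $\PP_0:=\{V(G)\}$. For every $\ell\in[r]$, each part of $\PP_{\ell-1}$ is a union of at most $8m$ parts of $\PP_\ell$. For distinct vertices $u$ and $u'$, let $\lambda(u,u')$ be the least $\ell$ such that they lie in different parts of $\PP_\ell$.

Delete the all-ones column from Sylvester's Hadamard matrix of order $h$. The rows $\sigma_1,\dots,\sigma_h\in\{\pm1\}^r$ of the resulting matrix pairwise agree in exactly $h/2-1$ positions.

Let $V_1,\dots,V_h$ be the colour classes of $G$. To order $V_i$, start from $\prec$. For each $\ell$ with $\sigma_i(\ell)=-1$, reverse the sequence of parts of $\PP_\ell$ inside each part of $\PP_{\ell-1}$, moving each part as a block. Two vertices $u,u'\in V_i$ then keep their relative order if and only if $\sigma_i(\lambda(u,u'))=1$. The vertex order of our stack layout lists $V_1,\dots,V_h$ one after another.

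Fix a queue and distinct $i,j\in[h]$. Let $F$ be the set of edges $uv$ in this queue with $u\prec v$, $u\in V_i$ and $v\in V_j$. Fewer than $h^2q$ such sets partition $E(G)$, so it suffices to divide $F$ into $O(m^{h/2-1})$ stacks.

If $uv,u'v'\in F$ are disjoint and $u\prec u'$, then $v\prec v'$. In the new order, these edges cross only if $u,u'$ appear in the same relative order as $v,v'$. So they do not cross provided that, for some $\ell$,
\begin{equation}\label{nocross}
\lambda(u,u')=\lambda(v,v')=\ell\qquad\text{and}\qquad\sigma_i(\ell)\ne\sigma_j(\ell).
\end{equation}
We enforce the two conditions by giving the edges of $F$ two kinds of labels.

First let $\ell\in[r-1]$. Say that two distinct $\PP_\ell$-types of edges in $F$ \emph{conflict} if they agree in one coordinate and the part in that coordinate has at least two vertices. By tameness, each type conflicts with at most $32q$ others. Colour the types with $32q+1$ colours so that conflicting types differ, and let $\alpha_\ell(e)$ be the colour of the type of $e$. If disjoint edges $uv,u'v'\in F$ have the same label $\alpha_\ell$, then $u,u'$ share a part of $\PP_\ell$ if and only if $v,v'$ do. So if they agree in all of $\alpha_1,\dots,\alpha_{r-1}$, then $\lambda(u,u')=\lambda(v,v')$.

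Next let $\ell\in[r]$ satisfy $\sigma_i(\ell)=\sigma_j(\ell)$. Consider the edges of $F$ with a given $\PP_{\ell-1}$-type. Their $\PP_\ell$-types form a chain in a grid of size at most $8m\times8m$, so they can be numbered with distinct elements of $[16m]$. Let $\beta_\ell(e)$ be the number of the type of $e$. If $\lambda(u,u')=\lambda(v,v')=\ell$, then $uv$ and $u'v'$ have the same $\PP_{\ell-1}$-type and different $\PP_\ell$-types. Hence their labels $\beta_\ell$ differ.

Disjoint edges of $F$ that agree in all labels therefore satisfy~\eqref{nocross}. Thus $F$ is a union of at most $(32q+1)^{r-1}(16m)^{h/2-1}$ stacks. Since $m\le2n^{1/(h-1)}$, the theorem follows.
\end{proof}

\section{Reflections}

Theorem~\ref{Main} makes no use of monotonicity. It applies, for instance, to every triple system of sufficiently large girth in which each vertex lies in exactly three triples. Queues enter only through Lemma~\ref{exists}.

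The following problems remain open.
\begin{itemize}
\item Do graphs of queue-number 2 have bounded stack-number? This was asked in~\cite{DEHMW}. Since $\Delta_0=6$, a counterexample would need non-strict queues, whereas the lifts in Lemma~\ref{exists} rely on strictness.
\item Can graphs of maximum degree 6 and bounded queue-number have polynomial stack-number? Theorem~\ref{family} gives only $\Omega(\log^{1/16}n)$.
\item What is the least $q$ for which Theorem~\ref{lower} holds?
\item Can graphs of bounded queue-number have stack-number $n^{c}$ for some $c>1/3$? By Theorem~\ref{upper}, they would need chromatic number at least 5.
\end{itemize}

\end{document}
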